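# Small substitutes for huge exponents: The theory of the reals with powers of two is elementary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power circuits compare integers of tower size by recording only how their binary exponents are ordered and which of them lie close together. We extend this technique to sums whose terms are too many to list, with three applications.

1. For numbers given by circuits with $+,-,\times,\div$ and $2^x$ (integer exponents), equality is in coRP and comparison is polynomial-time equivalent to PosSLP.
2. For every real algebraic $\xi>1$, the existential theory of the real field with a predicate for $\xi^{\mathbb Z}$ is $\exists\mathbb R$-complete. The previous bounds were NEXPTIME for integer $\xi$ and EXPSPACE in general.
3. Our main theorem is that the full first-order theory of the real field with a predicate for $2^{\mathbb Z}$ has quantifier elimination in elementary time. This answers a question of Avigad and Yin from 2007.

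**Key words:** Compression, Power circuits, Real closed fields, Quantifier elimination

## Introduction

*Power circuits* are due to Myasnikov, Ushakov and Won [17]. They store an integer as a signed sum of powers of two whose exponents are stored in the same way. Diekert, Laun and Ushakov [7] refined them to solve the Word Problem of Higman's group in polynomial time. Their reduction procedure never evaluates a node. It inserts the nodes one at a time into a sorted list and keeps track of *chains* of neighbouring exponents. This suffices because, across a gap, the higher part of a sum decides its sign. We apply the same idea to all polynomials of bounded degree at once.

Our main application is in logic. In 1985 van den Dries [9] proved that the real field with a predicate for $2^{\mathbb Z}$ is decidable. This theory contains both Tarski's real arithmetic and, on the exponents, Presburger arithmetic. Avigad and Yin [2] made its quantifier elimination explicit. Their bound is a tower of linear height for one quantifier, and an iterated tower function in general. They asked whether an elementary bound is possible, even for a single quantifier.

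Gallego-Hernández and Mansutti [12] answered this for existential *sentences*. They placed the existential theory with a predicate for $\xi^{\mathbb Z}$ in NEXPTIME for integer $\xi$ and in EXPSPACE for algebraic $\xi$. For Presburger arithmetic with powers of two, which has no multiplication, an elementary bound is due to Benedikt, Chistikov and Mansutti [4].

A related question comes from power circuits themselves. Multiplying them causes exponential growth, and it is left open in [17, Sect. 1.3] whether polynomial-time comparison survives when multiplication is added. Hitarth, Mansutti and Shabadi [13] treat circuits with multiplication by rational constants.

Our contributions are the following. We show that an exponent vector of any size has a *substitute* of polynomial bit size which no bounded polynomial can tell from it, and we compute one (Thm. 3). Our first result is that exponentiation gates can therefore be removed from circuits with multiplication and division (Thm. 4). For circuits, the question of [17] thus has a positive answer exactly if PosSLP is in P, which we do not decide. For equality we obtain randomized polynomial time unconditionally. Our second result is the exact complexity of the existential theory of [12] for algebraic bases (Thm. 7). Our third and main result is elementary quantifier elimination for *arbitrary* formulas over the reals with powers of two (Thm. 8).

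Several tools are borrowed. Gap arguments for sparse polynomials go back to [6, 14]. The loop in Thm. 3 is that of Frank and Tardos [11], run with a comparison oracle. Testing circuits modulo random primes is Schönhage's idea [18]. The small-witness approach in Sect. 4 is from [12]; we add the polynomial bound on the bit size. Lem. 10 is in the style of Ferrante and Rackoff [10], and Lem. 11 is a finite version of Abhyankar's inequality for valued fields. Two short proofs are deferred to the appendix.

## 1 Notation and preliminaries

Logarithms are to base 2, and $\|v\|$ is the maximum norm. For $y\in\mathbb Z^n$ we write $\xi^y=(\xi^{y_1},\dots,\xi^{y_n})$. A bound is *elementary* if it is a tower of exponentials of fixed height.

An integer polynomial is *$(D,H)$-bounded* if its total degree is at most $D$ and the absolute values of its coefficients sum to at most $2^H$. We abbreviate $(D,D)$-bounded to *$D$-bounded*. A *form* is a function $k(y)=k_0+\bar k\cdot y$ with integer coefficients, and $\|k\|$ is their largest absolute value.

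PosSLP asks whether a circuit over $1,+,-,\times$ computes a positive integer. It lies in the counting hierarchy [1]. Division gates can be allowed by carrying numerators and denominators. The class $\exists\mathbb R$ consists of the problems with a polynomial-time many-one reduction to the existential theory of the reals. It is contained in PSPACE [5].

We use four standard facts.

- **(F1)** [15, (1.39)] Given $\beta\in\mathbb Q^n$ and a rational $0<\varepsilon<1$, one finds in polynomial time $u\in\mathbb Z^n$ and an integer $1\le q\le 2^{n^2}\varepsilon^{-n}$ with $\|q\beta-u\|\le\varepsilon$.
- **(F2)** [15, (1.7), (1.26)] For a lattice of full rank in $\mathbb Z^d$ one finds in polynomial time a basis $b_1,\dots,b_d$ whose Gram–Schmidt vectors $\hat b_t$ satisfy $|b_l|_2\le 2^{(t-1)/2}|\hat b_t|_2$ for $l\le t$.
- **(F3)** [19, Ch. 5] Systems of linear equations over $\mathbb Z$ can be solved in polynomial time, including a basis of the homogeneous solutions.
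- **(F4)** [3, Thm. 14.16] There is a constant $\kappa$ with the following property. Consider an existential formula over the ordered field $\mathbb R$ with at most $\mu$ variables and any number of $(D,H)$-bounded polynomials, where $D\ge2$ and $H\ge1$. It is equivalent to a quantifier-free formula with $(D^{\kappa\mu^2},HD^{\kappa\mu^2})$-bounded polynomials, computable in elementary time.

## 2 Chains and substitutes

Let $f=\sum c_\alpha X^\alpha$ be $(D,H)$-bounded in $n$ variables, with $H\ge1$, and let $y\in\mathbb Z^n$. Sort the $\alpha$ with $c_\alpha\ne0$ by the number $\alpha\cdot y$. Cut the list wherever two neighbours differ by more than $H$. We call the pieces *chains*. The *value* of a chain is the sum of its terms $c_\alpha2^{\alpha\cdot y}$.

**Lemma 1.** *Suppose some chain has non-zero value. Let $C$ be the highest such chain and $\alpha$ its lowest member. Then $f(2^y)$ has the sign of the value of $C$, and*
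$$\bigl|\log|f(2^y)|-\alpha\cdot y\bigr|\le H(D+1)^n.$$

*Proof.* Put $e=\alpha\cdot y$. The value of $C$ is a non-zero integer multiple of $2^e$. The lower chains contribute at most $2^H2^{e-H-1}=2^{e-1}$ in absolute value. This gives the sign and the lower bound. Since $C$ has at most $(D+1)^n$ members, its exponents are at most $e+H((D+1)^n-1)$. This gives the upper bound. ∎

We call $w\in\mathbb Z^n$ a *$D$-substitute* for $y$ if $k(w)$ and $k(y)$ have the same sign for all forms with $\|k\|\le D$. Signs take the values $-1,0,+1$.

**Corollary 2.** *Let $f$ be $D$-bounded.*

i) *Suppose every form with $\|k\|\le D$ that vanishes at $y$ also vanishes at $w$. Then $f(2^y)=0$ implies $f(2^w)=0$.*

ii) *If $w$ is a $D$-substitute for $y$, then $f(2^w)$ and $f(2^y)$ have the same sign.*

*Proof.* In both cases, the difference between two neighbours in a chain is unchanged when $y$ is replaced by $w$. So the value of each chain is only multiplied by a power of two. If $f(2^y)=0$, all chains have value zero by Lem. 1, and i) follows. In ii) the order and the cuts are preserved as well, so Lem. 1 applies to the same chains. ∎

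**Theorem 3.** *Given $n$, $D$ and an oracle returning the sign of $k(y)$ for any form $k$, a $D$-substitute for $y\in\mathbb Z^n$ can be computed in time polynomial in $n$ and $\log D$. In particular, every $y$ has a $D$-substitute of polynomial bit size.*

*Proof.* Put $\varepsilon=1/(4nD)$ and $Q_0=2^{n^2}\varepsilon^{-n}$. We maintain an integer $Q\ge1$, integer vectors $u_1,\dots,u_r$ and an integer matrix $A$. With $z=Ay$, the invariants are:

i) $Qy-z$ lies in the span of $u_1,\dots,u_r$.

ii) If $\|k\|\le D$ and $l$ is the least index with $\bar k\cdot u_l\neq0$, then $k(y)$ has the sign of $\bar k\cdot u_l$.

Initially $Q=1$, $r=0$ and $A$ is the identity. A form in $z$ is a form in $y$, so the oracle applies to $z$.

While $\|z\|>2DQQ_0$, do the following. Find $j$ and the sign with $\|z\|=\pm z_j$. Approximate $z/\|z\|$ within $\varepsilon/Q_0$ by binary search, and apply (F1) to the approximation. This yields $q\le Q_0$ and $u$ such that
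$$z'=qz-\|z\|\,u\qquad\text{satisfies}\qquad\|z'\|\le2\varepsilon\|z\|.$$
Replace $Q$ by $qQ$ and $z$ by $z'$, updating $A$, and append $u$.

Invariant i) is preserved. For ii), let $\|k\|\le D$ with $\bar k$ orthogonal to the earlier $u_l$. Then
$$qQ\,k(y)=qQk_0+\bar k\cdot z'+\|z\|\,(\bar k\cdot u).$$
The first summand has absolute value less than $\|z\|/2$, and the second at most $\|z\|/2$. So a non-zero $\bar k\cdot u$ determines the sign.

If $z_i\in\{0,\pm\|z\|\}$, then $z'_i$ is a multiple of $\|z\|$ and hence zero. The support of $z$ therefore shrinks, and there are at most $n$ rounds. Each round multiplies $Q$ and the largest entry of $A$ by at most $2Q_0$. Hence all stored numbers have polynomial bit size.

After the loop, determine $z$ by binary search. The affine space $z/Q+\operatorname{span}(u_1,\dots,u_r)$ contains the integer point $y$. By (F3) we find an integer point $w^0$ in it. Output
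$$w=w^0+\sum_{l=1}^r R^{\,r+1-l}u_l,\qquad R=1+(n+1)D\max(1,\|w^0\|,\|u_1\|,\dots,\|u_r\|).\tag{1}$$
For $\|k\|\le D$, the sign of $k(w)$ is that of the first non-zero number among $\bar k\cdot u_1,\dots,\bar k\cdot u_r,k(w^0)$. If some $\bar k\cdot u_l$ is non-zero, apply ii). Otherwise $k$ is constant on the affine space, and $k(w)=k(y)$. ∎

## 3 Arithmetic with multiplication and division

An *exponential circuit* is a sequence of gates, each of which is the constant 1 or applies one of $+,-,\times,\div,2^x$ to earlier gates. It is *admissible* if it never divides by zero and all arguments of $2^x$ are integers. Circuits over $1,+,\times,2^x$ are always admissible. With division one obtains numbers such as $(2^t-1)/3$, for an even $t$ of tower size, which have no small power circuit.

**Theorem 4.** *For admissible exponential circuits:*

i) *The sign of the output is computable in polynomial time with an oracle for* PosSLP. *Hence comparison is Turing equivalent to* PosSLP.

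ii) *Testing whether the output is zero is in* coRP.

*Proof.* Let the circuit have $s$ gates, and let $y_1,\dots,y_n$ be the arguments of its exponentiation gates, in order. Replace the $i$-th such gate by a variable $X_i$. The rules for fractions assign to each gate a pair $(P,Q)$ of integer polynomials with $Q(2^y)\neq0$, and the gate has value $P(2^y)/Q(2^y)$. By induction, the polynomials at gate number $t$ are $(2^t-1)$-bounded. They have division-free circuits of size $O(s)$.

Let $(P_j,Q_j)$ be the pair for $y_j$. It involves only $X_1,\dots,X_{j-1}$. For a form $k$ in $y_1,\dots,y_i$ put
$$F_k=\Bigl(\prod_{j\le i}Q_j^2\Bigr)\Bigl(k_0+\sum_{j\le i}k_jP_j/Q_j\Bigr)\in\mathbb Z[X_1,\dots,X_{i-1}].$$
Then $F_k(2^y)$ is a positive multiple of $k(y)$. The polynomial $F_k$ is $\bigl(2s2^s+\log((s+1)\|k\|)\bigr)$-bounded.

All forms used below have bit size polynomial in $s$ and $\log D$. We can therefore take $D=2^{2s+c}$, with a constant $c$ so large that all these $F_k$ are $D$-bounded. The same $D$ serves at every stage.

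*Part i).* For $i=1,\dots,n$ we compute a $D$-substitute for $(y_1,\dots,y_i)$ by Thm. 3. Let $w$ be the substitute from the previous stage. By Cor. 2, the answer to an oracle query $k$ is the sign of $F_k(2^w)$. Repeated squaring gives an ordinary circuit of polynomial size for this number, so PosSLP supplies the answer. With the last substitute we determine the sign of $PQ$ at the output gate in the same way.

*Part ii).* Stage $i$ receives a vector $w\in\mathbb Z^{i-1}$ and produces $w'\in\mathbb Z^i$. Choose a random odd prime $p<2^b$, with $b$ fixed below. Consider the lattice of forms
$$\Lambda=\{k\in\mathbb Z^{i+1}\mid F_k(2^w)\equiv0 \bmod p\}.$$
Since $F_k$ is linear in $k$, we can compute a basis $b_1,\dots,b_{i+1}$ as in (F2). Let $t$ be the largest index with $|\hat b_t|_2\le(i+1)D$, or $t=0$ if there is none. Every $k\in\Lambda$ with $\|k\|\le D$ lies in the span of $b_1,\dots,b_t$. These basis vectors have norm at most $E=2^i(i+1)D$.

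If the forms $b_1,\dots,b_t$ have no common integer zero, stop and answer "zero". Otherwise let $w^0$ be such a zero and $u_1,\dots,u_r$ a basis of the homogeneous solutions. Define $w'$ by (1). Its bit size has a polynomial bound independent of $b$.

Call $p$ *good* if it divides the numerator of no non-zero $F_k(2^w)$ with $\|k\|\le E$. We claim the following for all $D$-bounded $f\in\mathbb Z[X_1,\dots,X_i]$.

(A) If stage $i$ is completed, then $f(2^y)=0$ implies $f(2^{w'})=0$.

(B) If all primes so far are good, then stage $i$ is completed and the converse holds too.

Both claims are trivial for $i=0$. For (A), let $\|k\|\le D$ and $k(y)=0$. Then $F_k(2^y)=0$, so $F_k(2^w)=0$ by induction. Thus $k\in\Lambda$, and $k(w')=0$. Now apply Cor. 2 i).

For (B), goodness gives $F_{b_l}(2^w)=0$ for $l\le t$, so $b_l(y)=0$ by induction. Hence the system is solvable, and $y-w^0$ lies in the span of the $u_l$. If $\|k\|\le D$ and $k(w')=0$, then by (1) all $\bar k\cdot u_l$ and $k(w^0)$ vanish. So $k(y)=0$. Apply Cor. 2 i) with the two vectors interchanged.

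After the last stage, evaluate the numerator $P$ of the output at $2^{w'}$ modulo a new random prime. Answer "zero" if the residue is zero, and "non-zero" otherwise. Also answer "zero" if the search for a random prime ever fails.

By (A), an output of zero is always reported as zero. The numerator of a non-zero $F_k(2^w)$ is at most $2^{D+2D\|w\|}$, so at most $(2E+1)^{i+1}D(1+2\|w\|)$ primes are bad at stage $i$. The last test is similar. These numbers are $2^{s^{O(1)}}$. Hence a polynomial $b$ makes all primes good with high probability, and (B) finishes the proof. ∎

If there is no division and exponents are required to be non-negative, part i) checks this requirement gate by gate.

**Corollary 5.** *The quantifier-free theory of $(\mathbb Z,+,-,\times,2^x,\le)$ is in $\mathrm P^{\mathrm{PosSLP}}$. Unit-cost random-access machines with these operations accept exactly $\mathrm P^{\mathrm{PosSLP}}$ in polynomial time on binary inputs.*

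*Proof.* Store all terms, register contents and addresses in one growing circuit. Each comparison is a sign test. Conversely, such a machine solves PosSLP by evaluation. ∎

## 4 Solving the existential theory

Fix a real algebraic number $\xi>1$. A non-zero chain can now be much smaller than its lowest term, so the gaps have to be chosen with more care. The next lemma is proved in the appendix.

**Lemma 6.** *Given $n$ and $D\ge2$, one can compute $N$, of bit size polynomial in $n$ and $\log D$, with the following property. If $w$ is an $N$-substitute for $y\in\mathbb Z^n$, then $f(\xi^w)$ and $f(\xi^y)$ have the same sign for all $D$-bounded $f$.*

**Theorem 7.** *The existential theory of $(\mathbb R,+,\cdot,<,\xi,\xi^{\mathbb Z})$ is $\exists\mathbb R$-complete. In particular, it is in* PSPACE.

*Proof.* Hardness is clear. Represent the constant $\xi$ by a variable, using its minimal polynomial and an isolating interval. Push negations to the atoms. The atom $t\in\xi^{\mathbb Z}$ says that $t=g$ for some $g\in\xi^{\mathbb Z}$. Its negation says that $t\le0$ or $g<t<\xi g$ for some $g\in\xi^{\mathbb Z}$. The sentence thus becomes
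$$\exists y\in\mathbb Z^n\ \exists x\ \theta(x,\xi^y),$$
where $\theta$ is a quantifier-free formula of ordered fields of polynomial size.

By (F4), the truth of $\exists x\,\theta(x,g)$ depends only on the signs at $g$ of the $D$-bounded polynomials, where $\log D$ is polynomial in the input length. We need only this bound and do not perform the elimination. By Lem. 6 and Thm. 3, we may require $\|y\|<2^b$ for a polynomial $b$.

Introduce variables $t_0=\xi$ and $t_{l+1}=t_l^2$. A number $g$ equals $\xi^e$ for an integer $|e|<2^b$ if and only if $g=z_0\cdots z_{b-1}$ with $z_l\in\{1,t_l,1/t_l\}$. This gives an equivalent existential sentence of ordered fields of polynomial size. ∎

The recent preprint [16] places $\exists\mathbb R$, and with it this theory, in the counting hierarchy.

## 5 The full theory of the reals with powers of two

The language for quantifier elimination in [2, 9] has a function $\lambda$ and predicates $P_q$. For $t>0$, the number $\lambda(t)$ is the largest element of $2^{\mathbb Z}$ not exceeding $t$. For $t\le0$ it is zero. The predicate $P_q(t)$ means $t\in2^{q\mathbb Z}$.

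**Theorem 8.** *Every first-order formula over $(\mathbb R,+,-,\cdot,<,2^{\mathbb Z})$ can be transformed in elementary time into an equivalent quantifier-free formula with $\lambda$ and the $P_q$. Truth of sentences is decidable in elementary time.*

The symbols $\lambda$ and $P_q$ have short definitions, so they may also occur in the input.

Two points $(x,h)$ and $(x',h')$ of $\mathbb R^n\times\mathbb Z^m$ lie in the same *$(D,H,M)$-cell* if

- $h\equiv h'\bmod M$, and
- every $(D,H)$-bounded polynomial has the same sign at $(x,2^h)$ and $(x',2^{h'})$.

A cell is described by a vector of residues and a table of signs. A set $A\subseteq\mathbb R^n$ has *format* $(m,D,H,M)$ if it is the projection of a union of such cells. We store $A$ as the list of these cells. Throughout, $n,H,M\ge1$ and $D\ge2$.

The difficulty is complementation. The parameters must grow in such a way that linearly many steps do not build a tower. The next proposition achieves this: the new $m$ does not depend on $D,H,M$, and the new $D$ does not depend on $H,M$.

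**Proposition 9.** *Let $A\subseteq\mathbb R^n$ have format $(m,D,H,M)$. Put $m'=n(m+1)$ and $\mu=n+m+m'+2$. One can compute*
$$D'\le D^{2^{O(\mu^2)}}\qquad\text{and}\qquad H',M'\le(H+M)\,2^{O(D')}$$
*with the following property. For every $x\in\mathbb R^n$ there are $h\in\mathbb Z^{m'}$ and $(D',H')$-bounded polynomials $f_1,\dots,f_{m'}$ such that:*

i) *$h_i=\lfloor\log|f_i(x,2^{h_1},\dots,2^{h_{i-1}})|\rfloor$ for all $i$, these values of the $f_i$ being non-zero.*

ii) *If $(x',h')$ lies in the $(D',H',M')$-cell of $(x,h)$ and $x'\in A$, then $x\in A$.*

### 5.1 Eliminating the quantifiers

*Proof of Thm. 8, assuming Prop. 9.* Let the input be a prenex formula of length $N$. Add a dummy free variable if there is none. Its quantifier-free part has a format with all parameters $O(N)$, because each occurrence of the predicate $2^{\mathbb Z}$ needs one exponent, as in Thm. 7. We process the quantifiers from the inside, writing $\forall$ as $\neg\exists\neg$.

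*Projection.* For each vector of residues, the stored sign tables define a semialgebraic set in $x$ and $Y=2^h$. Eliminate the quantified real variable by (F4). This preserves $m$ and $M$. It replaces $(D,H)$ by $(D^{\kappa\mu^2},HD^{\kappa\mu^2})$.

*Complementation.* Call a $(D',H',M')$-cell in $\mathbb R^n\times\mathbb Z^{m'}$ *free* if its projection misses $A$. If $x\notin A$, then the cell of $(x,h)$ is free by Prop. 9 ii). Hence the complement of $A$ is the projection of the union of the free cells.

We enumerate all cell descriptions and test them for freeness. Non-freeness is an existential sentence, since $h_i\equiv r\bmod M$ means that $2^{h_i}=2^rg^M$ for some $g\in2^{\mathbb Z}$. So Thm. 7 applies.

*Complexity.* There are $O(N)$ steps.

- Each step replaces $m$ by at most $O(N)(m+1)$. Thus $m$ and $\mu$ stay below $2^{O(N\log N)}$.
- Each step multiplies $\log D$ by at most $2^{O(\mu^2)}$. Thus $D$ is at most triply exponential in $N\log N$.
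- Each step multiplies $H+M$ by at most $2^{O(D)}$, for the new value of $D$. Thus $H$ and $M$ are at most fourfold exponential.

The number and the size of the cell descriptions are elementary in these parameters, and so is the work in one step. The total time is therefore elementary. For a sentence, it remains to test whether the final set is empty, again by Thm. 7.

*The quantifier-free formula.* Let $A$ be the set defined by the negation of the input, computed as above. For a tuple $f_1,\dots,f_{m'}$ of $(D',H')$-bounded polynomials, define terms
$$t_i=\lambda\bigl(f_i(x,t_1,\dots,t_{i-1})\bigr)+\lambda\bigl(-f_i(x,t_1,\dots,t_{i-1})\bigr).$$
For a free cell with residues $0\le r_i<M'$, write down that $(x,t)$ satisfies its sign table and that $P_{M'}(2^{M'-r_i}t_i)$ holds for all $i$. Take the disjunction over all tuples and all free cells.

If $x$ satisfies a disjunct, it lies in the projection of a free cell, so $x\notin A$. If $x\notin A$, then Prop. 9 provides a disjunct that $x$ satisfies. The formula has elementary size. ∎

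### 5.2 Proof of Proposition 9

We need two lemmas. The first concerns exponents only. Write $h\equiv_{B,N,M}h'$ if $h\equiv h'\bmod M$ and $k(h),k(h')$ have the same sign for all forms with $\|\bar k\|\le B$ and $|k_0|\le N$.

**Lemma 10.** *Given $m$, $B\ge2$, $N$ and $M$, put $\bar B=B^{3^m}$. One can compute $\bar N\ge N$ and $\bar M$, with $\bar N+\bar M\le(N+M)4^{\bar B}$, such that the following holds. If $h\equiv_{\bar B,\bar N,\bar M}h'$, then for every $e'\in\mathbb Z^m$ there is $e\in\mathbb Z^m$ with $(h,e)\equiv_{B,N,M}(h',e')$.*

The proof is in the appendix.

Now fix $H$ and $\mu$. A polynomial has *level* $B$ if it is $(B,HB)$-bounded. A *fractional form* of level $B$ is a function
$$L(h)=(a_0+a\cdot h)/q$$
with integers satisfying $1\le q\le B$, $\|a\|\le B$ and $|a_0|\le HB$.

For $B\ge2$, the symbol $B^*$ stands for $B^{p(\mu)}$, where the polynomial $p$ depends only on the place where the symbol occurs. For example, (F4) turns level $B$ into level $B^*$ when there are $O(\mu)$ variables.

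We use the following observation twice.

> (†) In a vanishing sum of at most $t$ terms, not all zero, the two largest absolute values differ by a factor of at most $t$.

The second lemma says that $n$ new exponents account for the sizes of all polynomials of a given level. The number $n$ does not depend on the level.

**Lemma 11.** *Let $x\in\mathbb R^n$ and $h\in\mathbb Z^a$ with $n+a\le\mu$, and let $B\ge2$. There are polynomials $f_1,\dots,f_n$ of level $B$, non-zero at $(x,2^h)$, with the following property. Put $h_i^+=\lfloor\log|f_i(x,2^h)|\rfloor$. For every $f$ of level $B$ with $f(x,2^h)\ne0$, there is a fractional form $L$ of level $B^*$ such that*
$$\bigl|\log|f(x,2^h)|-L(h,h^+)\bigr|\le1.$$

*Proof.* Take any $n+1$ polynomials $f_0,\dots,f_n\in\mathbb Z[X,Y]$ of level $B$ with non-zero values $v_i=f_i(x,2^h)$. Put $T=((n+1)B)^n+1$. Consider the $T^{n+1}$ products $f^\gamma=\prod f_i^{\gamma_i}$ with $0\le\gamma_i<T$.

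After substituting $Y=2^h$, these products lie in a subspace of $\mathbb Q[X]$ of dimension at most $((n+1)BT)^n<T^{n+1}$. Hence there is a non-trivial relation
$$\sum_\gamma r_\gamma f^\gamma(X,2^h)=0.$$
By Cramer's rule we may take each $r_\gamma$ to be zero or, up to sign, a minor of the coefficient matrix. That matrix has size $B^*$, and its entries are values at $2^h$ of polynomials of level $B^*$. So each $r_\gamma$ is also the value at $2^h$ of a polynomial of level $B^*$. By Lem. 1, a non-zero $r_\gamma$ satisfies
$$\bigl|\log|r_\gamma|-\alpha_\gamma\cdot h\bigr|\le HB^*\qquad\text{for some integer vector with }\|\alpha_\gamma\|\le B^*.$$
Now substitute $X=x$ and apply (†). We obtain integer vectors $k\neq0$ and $\alpha$ with
$$\Bigl|\sum_i k_i\log|v_i|-\alpha\cdot h\Bigr|\le HE,\qquad\|k\|,\|\alpha\|\le E.\tag{2}$$
Here $E=B^*$ does not depend on the $f_i$.

Call a tuple of polynomials of level $B$, all non-zero at $(x,2^h)$, *dependent* if its values satisfy (2) for some $k\ne0$ and $\alpha$. Choose a longest independent tuple $f_1,\dots,f_r$. We have just shown that $r\le n$. Put $f_{r+1}=\dots=f_n=1$.

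For $f$ as in the statement, the tuple $f,f_1,\dots,f_r$ is dependent. The coefficient $k_0$ belonging to $f$ is non-zero, because the other polynomials are independent. Therefore
$$k_0\log|f(x,2^h)|=\alpha\cdot h-\sum_{i=1}^r k_ih_i^++\theta,\qquad|\theta|\le(H+n)E.$$
Round $\theta$ to an integer and divide by $k_0$. ∎

*Proof of Prop. 9.* Put $B_0=D$ and $B_{j+1}=B_j^{\,c}$. We choose $c$, polynomial in $\mu$, so large that every quantity written $B_j^*$ below is at most $B_{j+1}$. None of these quantities depends on $c$ except through $B_j$. Step 3 specifies an intermediate level $E_j=B_j^*$ that depends only on $B_j$ and $\mu$.

Given $x$, let $h^0$ be the empty tuple. For $j=0,\dots,m$, obtain $h^{j+1}$ from $h^j$ by appending the $n$ exponents of Lem. 11 at level $E_j$. Put $h=h^{m+1}\in\mathbb Z^{m'}$.

Apply Lem. 10 with $B=B_{m+1}^2$ and $N=HB$, and define
$$D'=\mu\bar B,\qquad H'=\bar N+1,\qquad M'=\bar M.$$
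These numbers satisfy the stated bounds, and assertion i) holds by construction.

Let $(x',h')$ lie in the cell of $(x,h)$, and let $x'\in A$. We write $h'^j$ for the initial segments of $h'$. Choose $e'\in\mathbb Z^m$ such that $(x',e')$ lies in one of the cells that define $A$. It suffices to find $e$ such that $(x,e)$ lies in the same $(D,H,M)$-cell as $(x',e')$.

**Step 1: Choice of $e$.** The sign of a form at $h$ is the sign of a binomial at $2^h$. By the choice of $D',H',M'$, we therefore have $h\equiv_{\bar B,\bar N,\bar M}h'$. Lem. 10 gives $e\equiv e'\bmod M$ such that
$$\operatorname{sign}\bigl(k\cdot e-L(h)\bigr)=\operatorname{sign}\bigl(k\cdot e'-L(h')\bigr)\tag{3}$$
for all $k\in\mathbb Z^m$ with $\|k\|\le D$ and all fractional forms $L$ of level $B_{m+1}$.

**Step 2: A level at which no new relation appears.** Let $K_j\subseteq\mathbb Q^m$ be spanned by those $k\in\mathbb Z^m$ with $\|k\|\le D$ for which $k\cdot e=L(h^j)$ for some $L$ of level $B_j$. Then $K_0\subseteq\dots\subseteq K_{m+1}$. So $K_j=K_{j+1}$ for some $j\le m$. Fix this $j$ and call the space $K$.

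Choose a basis of $K$ among the generators of $K_j$. By (3), the equations for these basis vectors also hold for $e'$ and $h'^j$. Every integer vector $k\in K$ with $\|k\|\le D$ is a rational combination of the basis. By Cramer's rule, the numerators and the common denominator are at most $m!\,D^m$. Hence there are fractional forms $L_k$ of level $B_j^*$, with a common denominator $q$, such that
$$k\cdot e=L_k(h^j)\qquad\text{and}\qquad k\cdot e'=L_k(h'^j).$$

Now let $f=\sum_\beta c_\beta(X)Z^\beta$ be $(D,H)$-bounded. Partition the vectors $\beta$ that occur in $f$ by cosets of $K$, and choose a member $\beta_C$ of each class $C$. Then
$$f(x,2^e)=\sum_C2^{\beta_C\cdot e}F_C,\qquad F_C=\sum_{\beta\in C}c_\beta(x)\,2^{L_{\beta-\beta_C}(h^j)}.\tag{4}$$
The same identity holds for $x',e',h'$, with numbers $F'_C$. These classes play the role of chains.

**Step 3: The size of a class.** We first regard $F_C$ as a function of $X=x$ and $Y=2^{h^j}$. Introduce positive variables $W_0,W_i$ with $W_0^q=2$ and $W_i^q=Y_i$. For $L=(a_0+a\cdot h^j)/q$ we have
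$$2^{L(h^j)}=2^{\lfloor a_0/q\rfloor}\,W_0^{\,a_0\bmod q}\prod_iW_i^{a_i}.$$
Thus $H$ affects the coefficients but not the degrees. After clearing denominators, the relation $T=F_C$ is defined by an existential formula of level $B_j^*$ with $O(\mu)$ variables. By (F4), it is defined by a quantifier-free formula in $X,Y,T$ of level $E_j=B_j^*$. This is the definition of $E_j$; the bound is uniform in $f$, $e$ and $x$.

Suppose $F_C\ne0$. Substitute $X=x$ and $Y=2^{h^j}$ in this formula. Its only solution is $T=F_C$. So one of its polynomials becomes a non-zero polynomial $\sum p_iT^i$ vanishing at $F_C$. Otherwise all signs would be constant near $F_C$. By (†), there are $i\ne i'$ with $p_i,p_{i'}\neq0$ and
$$\bigl|(i-i')\log|F_C|+\log|p_i|-\log|p_{i'}|\bigr|\le\log(E_j+1).$$
The numbers $p_i$ and $p_{i'}$ are values at $(x,2^{h^j})$ of polynomials of level $E_j$. By the choice of $h^{j+1}$, their logarithms are within 1 of fractional forms in $h^{j+1}$ of level $B_j^*$. Divide by $i-i'$ and absorb the error into the constant term. We obtain a fractional form $L_C$ of level $B_j^*$ with
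$$2^{L_C(h^{j+1})-1}\le|F_C|\le2^{L_C(h^{j+1})+1}.\tag{5}$$

As above, the sign of $F_C$ and the inequalities (5) can be expressed by quantifier-free formulas in $(x,2^h)$ of level $B_j^*\le B_{m+1}$. Their polynomials are $(D',H')$-bounded. Consequently, for every class, $F'_C$ has the sign of $F_C$. If they are non-zero, then $F'_C$ satisfies (5) with $h'$ in place of $h$.

**Step 4: The highest class decides.** If all $F_C$ vanish, then $f(x,2^e)=f(x',2^{e'})=0$. Otherwise put $\Delta=3+\lceil m\log(D+1)\rceil$. For each class with $F_C\neq0$ put
$$\ell_C=\beta_C\cdot e+L_C(h^{j+1}),\qquad\ell'_C=\beta_C\cdot e'+L_C(h'^{j+1}).$$

Suppose $|\ell_C-\ell_{\tilde C}|\le\Delta$ for two different classes. The difference is a rational number with denominator at most $B_j^*$. So $(\beta_C-\beta_{\tilde C})\cdot e$ is the value at $h^{j+1}$ of a fractional form of level $B_j^*\le B_{j+1}$. Then $\beta_C-\beta_{\tilde C}\in K_{j+1}=K$, a contradiction.

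Hence the $\ell_C$ are more than $\Delta$ apart. By (3), the $\ell'_C$ are also more than $\Delta$ apart, and they come in the same order.

Let $C$ be the class with the largest $\ell_C$. By (5), its term in (4) has absolute value at least $2^{\ell_C-1}$. The other terms contribute at most
$$(D+1)^m\,2^{\ell_C-\Delta+1}\le2^{\ell_C-2}.$$
The same estimate holds for $x',e'$. So $f(x,2^e)$ and $f(x',2^{e'})$ both have the sign of $F_C$.

This holds for every $(D,H)$-bounded $f$, and $e\equiv e'\bmod M$. Thus $(x,e)$ and $(x',e')$ lie in the same cell, and $x\in A$. ∎

## 6 Conclusion and future research

The theory of the reals with powers of two is elementary, like the two classical theories it combines. Our procedure enumerates all cells, and we have made no attempt to lower the height of the resulting tower. The exact complexity of the full theory remains open. For the existential fragment it is given by Thm. 7.

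For circuits, Thm. 4 leaves the two questions that already arise without exponentiation: derandomizing the zero test, and the complexity of PosSLP. In the presence of division we assume admissibility. Checking it includes the divisibility problem for power circuits studied in [8].

Finally, our arguments use a single base. They do not settle the problem for the general operation $x^y$ [17, Problem 10.2], where cancellation between powers of different primes has to be controlled.

## Appendix

### Substitutes for an algebraic base

*Proof of Lem. 6.* We use Liouville's inequality. There is a constant $c=c(\xi)$ such that every $(d,D)$-bounded $g\in\mathbb Z[T]$ satisfies $g(\xi)=0$ or $|g(\xi)|\ge2^{-c(d+D)}$.

Let $c'$ be a sufficiently large integer depending on $\xi$. Define
$$N_0=D,\qquad N_j^+=n\cdot n!\,D^nN_j,\qquad N_{j+1}=c'(N_j^++D),\qquad N=N_{n+1}.$$
Then $N$ has polynomial bit size.

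Let $K_j$ be spanned by the $k\in\mathbb Z^n$ with $\|k\|\le D$ and $|k\cdot y|\le N_j$. These spaces increase, so $K_j=K_{j+1}$ for some $j\le n$. Consider an integer vector $k$ with $\|k\|\le D$. If $k\in K_j$, then $|k\cdot y|\le N_j^+$ by Cramer's rule. If $k\notin K_j$, then $|k\cdot y|>N_{j+1}$.

Partition the monomials of $f$ by cosets of $K_j$. In each class $C$ choose $\alpha_C$ with $\alpha_C\cdot y$ minimal. Then
$$f(\xi^y)=\sum_C\xi^{\alpha_C\cdot y}g_C(\xi)$$
with $(N_j^+,D)$-bounded polynomials $g_C$. The numbers $\alpha_C\cdot y$ are more than $N_{j+1}$ apart. Since $w$ is an $N$-substitute, the same holds for $w$, with the same $g_C$ and the same order of the classes.

If all $g_C(\xi)$ vanish, both values of $f$ are zero. Otherwise take the highest class with $g_C(\xi)\ne0$, and put $e=\alpha_C\cdot y$. Its term has absolute value at least $\xi^e2^{-c(N_j^++D)}$. The lower classes contribute at most $2^D\xi^{e-N_{j+1}+N_j^+}$, which is smaller by the choice of $c'$. The same estimate applies to $w$. Hence both values have the sign of $g_C(\xi)$. ∎

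### Extending tuples of exponents

*Proof of Lem. 10.* First let $m=1$. We show that the parameters
$$(B^3,\ 2BN+B^2M,\ M\cdot B!)$$
suffice. Call a function $t(h)=(a_0+a\cdot h)/q$ with integer coefficients *critical* if $1\le q\le B$, $\|a\|\le B$ and $|a_0|\le N$. We need $e\equiv e'\bmod M$ such that $e-t(h)$ and $e'-t(h')$ have the same sign for every critical $t$. Forms that do not involve $e$ are covered by the hypothesis.

If $e'$ is farther than $M$ from all critical values at $h'$, move it by $M$ towards the nearest one. This changes neither its residue nor any of the signs. We may therefore assume that $\delta=e'-t(h')$ satisfies $|\delta|\le M$ for some critical $t$.

Put $e=t(h)+\delta$. Since $h\equiv h'\bmod M\cdot B!$, the difference $e-e'=t(h)-t(h')$ is an integer multiple of $M$.

For any critical $s$, consider the function $\delta+t-s$. Its values at $h$ and $h'$ are $e-s(h)$ and $e'-s(h')$. Multiply it by the denominators of $t$ and $s$. The result is a form with linear coefficients at most $2B^2\le B^3$ and constant term at most $2BN+B^2M$ in absolute value. By hypothesis, it has the same sign at $h$ and $h'$.

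For general $m$, apply this change of parameters $m$ times and choose the coordinates of $e$ one after another. Each application replaces $B$ by $B^3$ and multiplies $N+M$ by at most $2^{B^3}$. The total factor is at most $4^{\bar B}$. ∎
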